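\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand\eps\varepsilon
\renewcommand\Re{\mathop{\mathrm{Re}}\nolimits}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The quantitative Wehrl entropy bound]{A short proof of the quantitative\\ generalized Wehrl entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, Nicola and Tilli proved that the deficit in the generalized Wehrl entropy bound controls the squared trace distance from a mixed state to the coherent states. We give a short proof of their theorem that involves no analysis of level sets and does not presuppose the entropy bound itself. We evolve the Husimi function by the Ornstein--Uhlenbeck flow and compare the decrease of its entropy with the increase of its maximum, using the mean value inequality for Wronskians. The constant comes out in closed form. For the Wehrl entropy we obtain $1/8$, which is within a factor of two of the best possible value.
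\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\phi(y):=2^{1/4}e^{-\pi y^2}$. The coherent states are the unit vectors in $L^2(\R)$ given by
$$
\phi_{(x,\omega)}(y):=e^{2\pi i\omega y}\phi(y-x)\,,\qquad (x,\omega)\in\R^2\,,
$$
and the coherent state transform $\mathcal Vf(x,\omega):=\langle\phi_{(x,\omega)},f\rangle$ maps $L^2(\R)$ isometrically into $L^2(\R^2)$. A density matrix is an operator $\rho\geq0$ on $L^2(\R)$ of trace one. Its Husimi function
$$
u_\rho(x,\omega):=\langle\phi_{(x,\omega)},\rho\,\phi_{(x,\omega)}\rangle
$$
is a probability density on $\R^2$, which reduces to $|\mathcal Vf|^2$ for a pure state $\rho=|f\rangle\langle f|$.

Wehrl \cite{We} conjectured that the entropy of $u_\rho$ is at least $1$, its value on coherent states. The conjecture was proved by Lieb \cite{Li}, and Carlen \cite{Ca} showed that there are no other minimizers. Frank, Nicola and Tilli \cite{FNT} added to this inequality a remainder term involving the trace norm distance
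$$
D[\rho]:=\inf_{(x,\omega)\in\R^2}\bigl\|\rho-|\phi_{(x,\omega)}\rangle\langle\phi_{(x,\omega)}|\bigr\|_{S_1}\,.
$$
We shall prove their inequality with a numerical value for the constant.

\begin{theorem}\label{thm:wehrl}
Every density matrix $\rho$ on $L^2(\R)$ satisfies
$$
-\iint_{\R^2}u_\rho\ln u_\rho\,dx\,d\omega\geq 1+\frac18\,D[\rho]^2\,.
$$
\end{theorem}

Lieb and Solovej \cite{LiSo} extended Lieb's theorem from $s\ln s$ to arbitrary convex functions. A different proof is in \cite{GiHoMa}, and the optimizers were studied in \cite{Fr,KNOT}. The main theorem of \cite{FNT} is the following stable form of the Lieb--Solovej inequality, and our purpose is to give a simple proof of it. Only the formula for the constant is new in the statement.

\begin{theorem}\label{thm:main}
Let $\Phi:[0,1]\to\R$ be a continuous convex function with $\Phi(0)=0$. Then every density matrix $\rho$ on $L^2(\R)$ satisfies
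\begin{equation}\label{eq:main}
\iint_{\R^2}\Phi(u_\rho)\,dx\,d\omega\leq\iint_{\R^2}\Phi(|\mathcal V\phi|^2)\,dx\,d\omega-c_\Phi D[\rho]^2\,,
\end{equation}
where
$$
c_\Phi:=\frac1{24}\int_0^1(3s-2)\,\Phi(s)\,ds\,.
$$
Moreover, $c_\Phi>0$ unless $\Phi$ is linear.
\end{theorem}

\begin{remarks}
(a) Since $\Phi(s)\leq\Phi(1)s$, the integrals in \eqref{eq:main} are well defined in $[-\infty,\infty)$.\\
(b) As pointed out in \cite{FNT}, the exponent of $D[\rho]$ cannot be lowered.\\
(c) For $\Phi(s)=s\ln s$ the formula gives $c_\Phi=1/144$. The larger constant in Theorem~\ref{thm:wehrl} is obtained in Section~\ref{sec:wehrl}.
\end{remarks}

The proof in \cite{FNT} is based on the distribution function of $u_\rho$. It combines a differential inequality, derived as in \cite{NiTi} from the coarea formula and the isoperimetric inequality, with a delicate bound on the area of the super-level sets, which extends a lemma of G\'omez, Guerra, Ramos and Tilli \cite[Lemma 2.1]{GGRT}. A second proof in \cite{FNT}, for pure states, starts from the main theorem of \cite{GGRT}. Area bounds of the same kind underlie the stability results for polynomials in \cite{GFOC,NRT1}. Nicola, Riccardi and Tilli \cite{NRT2} later avoided them by computing a second variation. Their argument concerns pure states in the finite-dimensional $SU(N)$ setting, assumes that $\Phi$ is strictly convex near $1$, and uses the corresponding Lieb--Solovej inequality as an input.

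Here we let $u_\rho$ evolve to a Gaussian under the Ornstein--Uhlenbeck flow. The maximum of the solution $u_t$ then climbs from $T:=\sup u_\rho$ to $1$. Its rate of growth is given by the value of a certain function $\kappa_t\geq0$ at one point, while the rate of growth of $\iint\Phi(u_t)$ is a weighted integral of the same function. Up to a Gaussian factor, $u_t^2\kappa_t$ is a sum of squared moduli of entire functions, so the integral controls the point value. After integration in time, the deficit controls $1-T$, and hence $D[\rho]^2$. The argument makes no distinction between pure and mixed states, or between small and large deficits, and it relies on none of the results quoted above.

Proving inequalities along this flow is the method of Bakry and \'Emery \cite{BaEm}. The work closest to ours is that of De Philippis and Shenfeld \cite{DPS}. They deduce the Lieb--Solovej inequality from the existence of volume-contracting transport maps, following an idea of Melbourne and Roberto \cite{MeRo}, and they show under regularity assumptions that the heat flow map of Kim and Milman \cite{KiMi} is such a map. The monotonicity of $\iint\Phi(u_t)$ used below is the Eulerian form of that observation. They also prove a stability estimate for the Wehrl entropy, in which the remainder is expressed through the Brenier map. The step that we believe to be new is the comparison with the growth of the maximum by means of Lemma~\ref{lem:key}.


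\section{A proof of the main result}\label{sec:proof}

We use the complex variable $z=\sqrt\pi\,(x-i\omega)$ and write $dm=dx\,d\omega$, so that $dm=2r\,dr\,\frac{d\theta}{2\pi}$ for $z=re^{i\theta}$. The operators $\nabla$, $\dv$ and $\Delta$ refer to the real and imaginary parts of $z$. The definition of $\mathcal V$ gives $|\mathcal Vf|^2=e^{-|z|^2}|\mathcal Bf(z)|^2$, where the Bargmann transform
$$
\mathcal Bf(z):=2^{1/4}\int_\R e^{2\sqrt\pi zy-z^2/2-\pi y^2}f(y)\,dy
$$
is entire and $\mathcal B\phi=1$; see \cite[Chapter 3]{Gr}.

Let us call a function $u$ on $\C$ \emph{admissible} if
$$
u(z)=e^{-|z|^2}\sum_j|F_j(z)|^2\qquad\text{and}\qquad\int_\C u\,dm=1
$$
for some countable family $F=(F_j)$ of entire functions. If $\rho=\sum_jp_j|f_j\rangle\langle f_j|$ is the spectral decomposition of a density matrix, then $u_\rho$ is admissible, with $F_j=\sqrt{p_j}\,\mathcal Bf_j$.

The functions $z^n/\sqrt{n!}$ are orthonormal with respect to $e^{-|z|^2}dm$, so for any admissible $u$ we can write
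\begin{equation}\label{eq:taylor}
F(z)=\sum_{n\geq0}a_n\frac{z^n}{\sqrt{n!}}\qquad\text{with}\quad a_n\in\ell^2\,,\quad\sum_{n\geq0}\|a_n\|^2=1\,.
\end{equation}
Thus $F$ is an entire function with values in $\ell^2$, and $u$ is smooth. Every translate $u(\cdot+w)$ is again admissible, since it corresponds to $e^{-\bar wz-|w|^2/2}F(z+w)$. In particular, the bound $u(0)=\|a_0\|^2\leq1$ implies that $u\leq1$ everywhere.

We begin with the reduction to $1-T$, which is the same as in \cite{FNT}. It is a case of the Fuchs--van de Graaf inequality \cite{FvdG}.

\begin{proposition}\label{prop:dist}
Let $T=\sup u_\rho$. Then $D[\rho]^2\leq4(1-T)$, with equality for pure states.
\end{proposition}

\begin{proof}
For unit vectors $f$ and $g$, the self-adjoint operator $A=|f\rangle\langle f|-|g\rangle\langle g|$ has rank at most two, $\Tr A=0$ and $\Tr A^2=2-2|\langle f,g\rangle|^2$. Hence $\|A\|_{S_1}^2=4(1-|\langle f,g\rangle|^2)$. By convexity of the squared norm,
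$$
\bigl\|\rho-|g\rangle\langle g|\bigr\|_{S_1}^2\leq4\sum_jp_j\bigl(1-|\langle f_j,g\rangle|^2\bigr)=4\bigl(1-\langle g,\rho g\rangle\bigr)\,,
$$
with equality if $\rho$ is pure. Now let $g$ run through the coherent states.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $u>0$ be an admissible function that attains its maximum $M$ at $z_0$, and let
$$
\kappa:=1+\tfrac14\Delta\ln u\,.
$$
Then $\kappa\geq0$ and, for all $r>0$,
\begin{equation}\label{eq:mean}
\int_0^{2\pi}(u^2\kappa)(z_0+re^{i\theta})\,\frac{d\theta}{2\pi}\geq e^{-2r^2}M^2\kappa(z_0)\,.
\end{equation}
Moreover, for all $z\in\C$,
\begin{equation}\label{eq:parabola}
u(z)\geq M-2|z-z_0|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
After a translation, $z_0=0$. We have $\kappa=\partial\bar\partial\ln\|F\|^2$ and therefore, by Lagrange's identity,
$$
e^{2|z|^2}u^2\kappa=\|F\|^2\|F'\|^2-|\langle F,F'\rangle|^2=\sum_{j<k}|F_jF_k'-F_kF_j'|^2\,.
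$$
This shows that $\kappa\geq0$. Each Wronskian $F_jF_k'-F_kF_j'$ is entire, so the mean of its squared modulus over the circle $|z|=r$ is at least the value at the origin. Summing over $j<k$ gives \eqref{eq:mean}.

If $|\zeta|=1$, then by \eqref{eq:taylor} the coefficient of $r^2$ in the Taylor series of $u(r\zeta)$ is
$$
\|a_1\|^2-\|a_0\|^2+\sqrt2\,\Re\bigl(\zeta^2\langle a_0,a_2\rangle\bigr)\geq-1-\tfrac1{\sqrt2}\geq-2\,.
$$
This computation applies to every translate of $u$, so all second directional derivatives of $u$ are at least $-4$ at every point. Since $\nabla u(z_0)=0$, we obtain \eqref{eq:parabola}.
\end{proof}

We now introduce the flow. For admissible $u$ and $t>0$, let
\begin{equation}\label{eq:flow}
u_t(z):=\beta^{-2}\int_\C e^{-|z-\alpha y|^2/\beta^2}u(y)\,dm(y)\,,\qquad\alpha:=e^{-t/2}\,,\quad\beta:=\sqrt{1-\alpha^2}\,.
\end{equation}
For $(t,z)$ in a compact subset of $(0,\infty)\times\C$, each derivative of the kernel is bounded uniformly in $y$. Hence $u_t(z)$ is smooth and strictly positive, and differentiating the kernel we find the Fokker--Planck equation
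\begin{equation}\label{eq:fp}
\partial_tu_t=\tfrac14\Delta u_t+\tfrac12\dv(zu_t)\,.
\end{equation}
We set
$$
u_\infty(z):=e^{-|z|^2}\,,\qquad M(t):=\sup u_t\,,\qquad\kappa_t:=1+\tfrac14\Delta\ln u_t\,.
$$

\begin{lemma}\label{lem:flow}
Let $u$ be admissible and let $T=\sup u$.
\begin{itemize}
\item[a)] Each $u_t$ is admissible and attains its maximum at some point $z_t$.
\item[b)] As $t\to0$ we have $u_t\to u$ in $L^1$ and $M(t)\to T$. As $t\to\infty$ we have $u_t\to u_\infty$ in $L^1$ and $M(t)\to1$.
\item[c)] The function $M$ is locally Lipschitz on $(0,\infty)$ and, for almost every $t$,
\begin{equation}\label{eq:dM}
M'(t)=M(t)\,\kappa_t(z_t)\,.
\end{equation}
\item[d)] If $\Phi\in C^1([0,1])$ vanishes near $0$ and $P(s):=s\Phi'(s)-\Phi(s)$, then
\begin{equation}\label{eq:dPhi}
\frac d{dt}\int_\C\Phi(u_t)\,dm=\int_\C P(u_t)\,\kappa_t\,dm\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
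(a) By Fubini's theorem, $\int u_t\,dm=1$. We substitute $y=\alpha z+\beta w$ in \eqref{eq:flow} and note that $|y|^2+|z-\alpha y|^2/\beta^2=|z|^2+|w|^2$. Expanding in powers of $w$, we get
$$
e^{|z|^2}u_t(z)=\sum_j\int_\C|F_j(\alpha z+\beta w)|^2e^{-|w|^2}dm(w)=\sum_{j,n}\Bigl|\frac{\beta^n}{\sqrt{n!}}F_j^{(n)}(\alpha z)\Bigr|^2.
$$
Thus $u_t$ is admissible. The exponential in \eqref{eq:flow} is at most $e^{-(|z|-|y|)_+^2}$, so by dominated convergence
\begin{equation}\label{eq:decay}
u_t(z)\to0\quad\text{as }|z|\to\infty\,,\quad\text{locally uniformly in }t\in(0,\infty)\,.
\end{equation}
In particular, the maximum is attained.

(b) Another change of variables gives
$$
u_t(z)=\alpha^{-2}\int_\C u\Bigl(\frac{z-\beta w}\alpha\Bigr)e^{-|w|^2}dm(w)\,.
$$
Hence $M(t)\leq e^tT$, and $u_t\to u$ pointwise as $t\to0$. Together these facts imply $M(t)\to T$. As $t\to\infty$, we see from \eqref{eq:flow} that $u_t\to u_\infty$ pointwise, and then $M(t)\to1$ because $u_t(0)\leq M(t)\leq1$. All these functions are probability densities, so pointwise convergence implies convergence in $L^1$ by Scheff\'e's lemma.

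(c) The vector field $X_t:=\frac14\nabla\ln u_t+\frac12z$ has divergence $\kappa_t$, and \eqref{eq:fp} reads
\begin{equation}\label{eq:transport}
\partial_tu_t=\dv(u_tX_t)=X_t\cdot\nabla u_t+u_t\kappa_t\,.
\end{equation}
For $t$ in a compact subinterval of $(0,\infty)$, the values $M(t)\geq u_t(0)$ are bounded away from zero, so by \eqref{eq:decay} the points $z_t$ stay in a fixed compact set. There $\partial_tu_t$ is bounded, and so $M$ is locally Lipschitz. The function $s\mapsto M(s)-u_s(z_t)$ is nonnegative and vanishes at $s=t$. Hence $M'(t)=(\partial_tu_t)(z_t)$ whenever $M'(t)$ exists. Since $\nabla u_t(z_t)=0$, \eqref{eq:dM} follows from \eqref{eq:transport}.

(d) Multiplying \eqref{eq:transport} by $\Phi'(u_t)$, we obtain
$$
\partial_t\Phi(u_t)=\dv\bigl(\Phi(u_t)X_t\bigr)+P(u_t)\,\kappa_t\,.
$$
By \eqref{eq:decay}, $\Phi(u_t)$ is supported in a fixed compact set, locally in $t$. We may therefore differentiate under the integral sign, and the divergence integrates to zero.
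\end{proof}

It remains to compare \eqref{eq:dM} with \eqref{eq:dPhi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=u_\rho$ and $T=\sup u$. In view of Proposition \ref{prop:dist} and the identity $|\mathcal V\phi|^2=u_\infty$, it is enough to prove
\begin{equation}\label{eq:goal}
\int_\C\Phi(u)\,dm\leq\int_\C\Phi(u_\infty)\,dm-4c_\Phi(1-T)
\end{equation}
and to show that $c_\Phi\geq0$, with equality only for linear $\Phi$.

\medskip
\noindent\textsc{Step I.} Assume that $\Phi$ is $C^1$ and vanishes near $0$. By convexity, the function $P(s)=s\Phi'(s)-\Phi(s)$ is nonnegative and nondecreasing. We extend it by zero to $s<0$ and put $Q(\tau):=\int_0^\tau P(s)\,ds$.

Fix a time $t$ at which \eqref{eq:dM} holds and write $M=M(t)$. We use first \eqref{eq:parabola} together with $\kappa_t\geq0$ and $u_t^2\leq M$, then \eqref{eq:mean}, and then \eqref{eq:dM}:
\begin{align*}
\frac d{dt}\int_\C\Phi(u_t)\,dm=\int_\C P(u_t)\,\kappa_t\,dm
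&\geq\frac1M\int_\C P\bigl(M-2|z-z_t|^2\bigr)\,u_t^2\kappa_t\,dm\\
&\geq M\kappa_t(z_t)\int_0^\infty P(M-2r^2)\,e^{-2r^2}\,2r\,dr\\
&=\frac{M'}2\int_0^MP(s)\,e^{s-M}\,ds\\
&\geq\frac16\,Q(M)\,M'\,.
\end{align*}
The last line holds because $M'\geq0$ and $e^{s-M}\geq e^{-1}>1/3$. We integrate over $t\in(0,\infty)$. Since $\Phi$ is Lipschitz, Lemma \ref{lem:flow}(b) identifies the boundary terms, and since $Q$ is nondecreasing we find
$$
\int_\C\Phi(u_\infty)\,dm-\int_\C\Phi(u)\,dm\geq\frac16\int_T^1Q(\tau)\,d\tau\geq\frac{1-T}6\int_0^1Q(\tau)\,d\tau\,.
$$
This is \eqref{eq:goal}, because integration by parts gives
$$
\int_0^1Q(\tau)\,d\tau=\int_0^1(1-s)P(s)\,ds=\int_0^1(3s-2)\,\Phi(s)\,ds=24\,c_\Phi\,.
$$

\medskip
\noindent\textsc{Step II.} We remove the extra assumptions. Suppose first that $\Phi$ vanishes on $[0,\eps]$, and extend it by zero to $s<0$. The averages $\delta^{-1}\int_{s-\delta}^s\Phi$ are convex and $C^1$, vanish on $[0,\eps]$, and converge uniformly to $\Phi$ as $\delta\to0$. The sets $\{u>\eps\}$ and $\{u_\infty>\eps\}$ have finite measure, so \eqref{eq:goal} holds for $\Phi$.

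Next, adding a linear function to $\Phi$ changes neither $c_\Phi$ nor the validity of \eqref{eq:goal}. Thus, for general $\Phi$, \eqref{eq:goal} holds for the convex function $\Phi_\eps$ obtained by replacing $\Phi$ on $[0,\eps]$ by its chord. As $\eps\downarrow0$ we have $\Phi(1)s\geq\Phi_\eps(s)\downarrow\Phi(s)$, and \eqref{eq:goal} for $\Phi$ follows by monotone convergence.

Finally, to determine the sign of $c_\Phi$, we add a linear function so that $\Phi(2/3)=0$. By convexity, $\Phi\leq0$ on $[0,2/3]$ and $\Phi\geq0$ on $[2/3,1]$, that is, $(3s-2)\Phi(s)\geq0$. Hence $c_\Phi\geq0$, with equality only if the modified $\Phi$ vanishes identically.
\end{proof}


\section{A better constant for the Wehrl entropy}\label{sec:wehrl}

For $\Phi(s)=s\ln s$ one has $P(s)=s$, and the lower bound \eqref{eq:parabola} is not needed.

\begin{proof}[Proof of Theorem \ref{thm:wehrl}]
Again let $u=u_\rho$ and $T=\sup u$. For $0<\eps<1$, let $\Psi_\eps(s):=s\ln(s/\eps)-s+\eps$ if $s\geq\eps$ and $\Psi_\eps(s):=0$ otherwise. This function is $C^1$, and $s\Psi_\eps'(s)-\Psi_\eps(s)=(s-\eps)_+$. By parts (b) and (d) of Lemma \ref{lem:flow},
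$$
\int_\C\Psi_\eps(u_\infty)\,dm-\int_\C\Psi_\eps(u)\,dm=\int_0^\infty\!\int_\C(u_t-\eps)_+\,\kappa_t\,dm\,dt\,.
$$
On the left we may replace $\Psi_\eps(s)$ by $\Psi_\eps(s)+(1+\ln\eps)s$, which is at most $s$ and decreases to $s\ln s$ as $\eps\downarrow0$. Since $\int u_\infty\ln u_\infty\,dm=-1$, monotone convergence yields
$$
-\int_\C u\ln u\,dm-1=\int_0^\infty\!\int_\C u_t\kappa_t\,dm\,dt\,.
$$
By \eqref{eq:mean} and \eqref{eq:dM} we have, for almost every $t$,
$$
\int_\C u_t\kappa_t\,dm\geq\frac1{M(t)}\int_\C u_t^2\kappa_t\,dm\geq M(t)\,\kappa_t(z_t)\int_0^\infty e^{-2r^2}\,2r\,dr=\frac{M'(t)}2\,.
$$
Integrating in $t$ and using Proposition \ref{prop:dist}, we conclude that
\[
-\int_\C u\ln u\,dm-1\geq\frac{1-T}2\geq\frac18\,D[\rho]^2\,.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:wehrl} fails with $1/4$ in place of $1/8$. Indeed, for the pure state with $\mathcal Bf(z)=z$ we have $u_\rho=|z|^2e^{-|z|^2}$. Its entropy is $1+\gamma$, where $\gamma$ is Euler's constant, and $D[\rho]^2=4(1-e^{-1})$ by Proposition \ref{prop:dist}. The best constant is therefore at most $\gamma/(4-4e^{-1})<0.23$.
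\end{remark}


\end{document}
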